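\documentclass{amsart}
\usepackage{amssymb}

\title[Maximal volume of equiangular Coxeter polyhedra]{The maximal volume of equiangular hyperbolic Coxeter polyhedra, up to a bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}

\begin{document}

\begin{abstract}
The largest volume of a right-angled hyperbolic polyhedron with $N_\infty$ ideal and $N_F$ finite vertices is determined up to a bounded error, uniformly in both numbers. The same is done for polyhedra with all dihedral angles $\pi/3$. In each case Atkinson's linear upper bound is lowered by an explicit logarithmic term. For right-angled polyhedra this term takes three different forms, changing at $N_\infty\approx N_F$ and at $N_\infty\approx N_F^{13/23}$.
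\end{abstract}

\maketitle

\section{Introduction}

The reflections in the faces of a finite-volume Coxeter polyhedron in $\HH^3$ generate a lattice. By Mostow rigidity, the volume of the quotient orbifold depends only on the combinatorics of the polyhedron and on its dihedral angles. If these angles are all equal, their common value is $\pi/2$ or $\pi/3$, and the volume becomes an invariant of a planar graph. This paper concerns how large that invariant can be when the number of vertices is given.

Atkinson \cite{At} showed that each vertex accounts for at most a fixed amount of volume, depending on its type, and that the resulting linear bounds have the best possible slope for ideal and for compact polyhedra. In the right-angled case, the additive constants were improved by Egorov and Vesnin \cite{EV1} and then by Alexandrov, Bogachev, Egorov and Vesnin \cite{ABEV}. Refinements involving the sizes of the faces appear in those papers and in \cite{EV2}; see \cite{EV3} for a recent account. As functions of the number of vertices, all of these bounds differ from Atkinson's by a constant. Here the true difference is shown to be logarithmic, and it is computed in every case.

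The method is to view the dual of the polyhedron as a sphere tiled by squares and equilateral triangles, in the spirit of Thurston \cite{Th}, and the missing volume as the energy of a flow on that sphere. The underlying variational principle goes back to Colin de Verdi\`ere, Rivin, and Bobenko and Springborn \cite{CdV,Ri,BS}. The energy is bounded below by adapting the ball construction of Jerrard and Sandier for Ginzburg--Landau vortices \cite{Je,Sa}. A logarithmic loss of volume, found by expanding the volume into a Dirichlet integral, also occurs in \cite{Ran} for a family of ideal polyhedra with unrestricted angles. When both kinds of vertices are present, cone points of smaller curvature become available, and one must decide how many tiles of each kind are needed to keep them apart. This is done using curves analogous to de Bruijn's lines \cite{dB}.

\section{Summary of results}

All polyhedra have finite volume. A polyhedron is \emph{$\theta$--equiangular} if each of its dihedral angles is $\theta$. Let
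$$\Lambda(x)=-\int_0^x\log|2\sin t|\,dt,\qquad V_8=8\Lambda(\pi/4),\qquad V_3=2\Lambda(\pi/6)=3\Lambda(\pi/3).$$
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. The following cases of Andreev's theorem \cite{An} are used; see \cite[Theorems 2.1 and 2.5]{At}.

\begin{theorem}[Andreev]\label{andreev}
A combinatorial convex polyhedron has a $\pi/2$--equiangular realization if it has at least six faces, its vertices have degree $3$ or $4$, it has no prismatic $4$--circuit, and any two faces meeting a third in disjoint edges are disjoint. It has a $\pi/3$--equiangular realization if it is trivalent and has no prismatic $3$--circuit.
\end{theorem}

Here a prismatic $k$--circuit is a cycle in the dual graph crossing $k$ disjoint edges. In a $\pi/2$--equiangular polyhedron, finite vertices have degree $3$ and ideal vertices have degree $4$. Their numbers are written $N_F$ and $N_\infty$, and $N=N_F+N_\infty$. The number $N_F$ is even. In a $\pi/3$--equiangular polyhedron, all $N$ vertices are ideal and have degree $3$.

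Define $\Delta=\Delta(N_\infty,N_F)$ by
$$\Delta=\frac{7\pi}{6}\log N-\frac{4\pi}{33}\log(1+N_F)$$
if $N_F\le N_\infty$, and by
$$\Delta=\frac{11\pi}{10}\log N-\max\left\{\frac{3\pi}{55}\log\frac{(1+N_\infty)^2}{N},\ \frac{9\pi}{715}\log(1+N_\infty)\right\}$$
if $N_F>N_\infty$. The two terms in the maximum agree when $1+N_\infty=N^{13/23}$.

\begin{theorem}\label{main}
Every $\pi/2$--equiangular polyhedron $\PP$ satisfies
$$\vol(\PP)\le N_\infty\cdot\frac{V_8}{2}+N_F\cdot\frac{5V_3}{8}-\Delta(N_\infty,N_F)+C.$$
Conversely, for all integers $N_\infty,N_F\ge0$ with $N_F$ even and $N$ sufficiently large, some $\pi/2$--equiangular polyhedron with these numbers of vertices satisfies
$$\vol(\PP)\ge N_\infty\cdot\frac{V_8}{2}+N_F\cdot\frac{5V_3}{8}-\Delta(N_\infty,N_F)-C.$$
\end{theorem}

The best earlier bound in terms of $N_\infty$ and $N_F$ has the constant $V_8+5V_3/2$ in place of $\Delta-C$, for $N>17$ \cite[Theorem 1.3]{ABEV}. One always has $\Delta\ge\frac{23\pi}{22}\log N$, and this is the value of $\Delta$, up to a bounded error, when $N_\infty$ and $N_F$ are comparable. The two extreme cases are as follows.

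\begin{corollary}\label{pure}
For large $N$, the maximal volume of an ideal $\pi/2$--equiangular polyhedron with $N$ vertices is
$$N\cdot\frac{V_8}{2}-\frac{7\pi}{6}\log N+O(1).$$
For large even $N$, the maximal volume of a compact one is
$$N\cdot\frac{5V_3}{8}-\frac{11\pi}{10}\log N+O(1).$$
\end{corollary}

The corresponding upper bounds in \cite{ABEV} are $(N-6)V_8/2$ for $N>24$ and $(N-16)5V_3/8$ for $N>80$. The last result replaces the bound $(3N-14)V_3/2$ of \cite[Theorem 2.6]{At}.

\begin{theorem}\label{pi3}
For large even $N$, the maximal volume of a $\pi/3$--equiangular polyhedron with $N$ vertices is
$$N\cdot\frac{3V_3}{2}-\frac{11\pi}{10}\log N+O(1).$$
\end{theorem}

The additive constants are not computed, so the earlier bounds remain the ones to use for small $N$.

Section~\ref{S:flow} expresses the volume in terms of a flow. The upper bounds in Corollary~\ref{pure} and Theorem~\ref{pi3} are proved in Section~\ref{S:upper}, and the one in Theorem~\ref{main} in Section~\ref{S:mixed}. Polyhedra attaining all of the bounds are constructed in Section~\ref{S:seq}.

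\section{Volume and the energy of a flow}\label{S:flow}

Let $\PP$ be $\theta$--equiangular, with $\theta\in\{\pi/2,\pi/3\}$. If $\theta=\pi/2$, give ideal vertices the weight $w(v)=V_8/2$ and finite vertices the weight $5V_3/8$. If $\theta=\pi/3$, let $w(v)=3V_3/2$. The quantity to be estimated is
$$D=\sum_v w(v)-\vol(\PP).$$

Let $\Sigma$ be the cell complex dual to $\partial\PP$, with each $2$--cell made into a Euclidean square or equilateral triangle of side $1$. These \emph{tiles} correspond to the vertices of $\PP$, and their \emph{corners} correspond to the faces of $\PP$. The curvature $K(A)$ of a corner $A$ is $2\pi$ minus the total angle at $A$. It is a multiple of $\pi/6$, and $\sum K(A)=4\pi$. If $K(A)\ne0$, then $A$ is a \emph{cone point}.

An \emph{apex} of $\PP$ is either an ideal vertex or an edge that meets only compact faces. Every $\PP$ has one, and one is now fixed. The faces meeting it are the \emph{apex faces}. A vertex, or its tile, is \emph{inner} if the vertex lies on no apex face.

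Suppose first that the apex is a vertex, and place it at $\infty$ in the upper half-space model. Each non-apex face $A$ lies on a hemisphere, with center $z_A$ and radius $r_A$. Since $\PP$ is non-obtuse, the top of this hemisphere lies in $A$, and the top of the semicircle carrying a non-vertical edge lies in that edge. Subdividing at these points and coning to $\infty$ cuts $\PP$ into tetrahedra \cite[Section 5]{At}. Those at a vertex $v\neq\infty$ form the \emph{cell} of $v$. The cell of the apex is empty.

Let $v$ be ideal, and let $A\cap B$ be an edge at $v$ between non-apex faces. The triangle $z_Avz_B$ has angles $\theta/2+x$ at $z_A$ and $\theta/2-x$ at $z_B$, for some $x$. The part of the cell above it has volume
\begin{equation}\label{ideal}
\tfrac12\Lambda(\theta/2+x)+\tfrac12\Lambda(\theta/2-x).
\end{equation}
By the law of sines, the derivative of this in $x$ is $\frac12\log(r_A/r_B)$. An edge in exactly one apex face contributes $\frac12\Lambda(\theta)$ to the cell, and a vertical edge contributes nothing. Both amounts are less than $\Lambda(\theta/2)=w(v)/\deg v$.

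Let $v$ be finite. If $v$ is not inner, its cell has volume zero. Otherwise the cell lies above the triangle formed by the centers of the three hemispheres at $v$. If their radii are $r_i$, this triangle has sides $(r_i^2+r_j^2)^{1/2}$, so its angles $\alpha_i$ are acute and $r_i^2$ is proportional to $\cot\alpha_i$. The dihedral angles of the cell are the $\alpha_i$ along the vertical edges and $\pi/2$ elsewhere. Schl\"afli's formula, with a horoball removed at $\infty$ \cite{Mi}, gives
\begin{equation}\label{schlafli}
d\vol=\tfrac12\sum\log r_i\,d\alpha_i=\tfrac14\sum\log\cot\alpha_i\,d\alpha_i .
\end{equation}
In the equilateral case the cell is an octant of the regular ideal cube and has volume $5V_3/8$. Hence the volume is in general $\sum f(\alpha_i)$, where
$$f(\alpha)=\tfrac14\big(\Lambda(\alpha)+\Lambda(\pi/2-\alpha)\big).$$

These angles will be recorded on oriented segments of $\Sigma$ called \emph{bonds}. The tile of an ideal vertex has its own bond along each side joining two non-apex faces. The bond from $A$ to $B$ carries the number $x$ of \eqref{ideal}. The tile of an inner finite vertex has a bond from each corner to its center, carrying $x=\alpha_i-\pi/3$. For the two kinds of bonds put, respectively,
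\begin{align*}
\psi(x)&=\Lambda(\theta/2)-\tfrac12\Lambda(\theta/2+x)-\tfrac12\Lambda(\theta/2-x), & -\theta/2&\le x\le\theta/2,\\
\psi(x)&=f(\pi/3)+f'(\pi/3)x-f(\pi/3+x), & -\pi/3&\le x\le\pi/6.
\end{align*}
Both functions are strictly convex and vanish to second order at $0$.

A \emph{flow} $y$ assigns a number to each bond, with sum zero at the center of each tile of a finite vertex. Its \emph{divergence} at a corner is the net outflow there. It is \emph{admissible} if its values lie in the intervals above; this is so if all $|y_b|\le\pi/6$. For the flow $x$ determined by $\PP$, the weight of $v$ exceeds the volume of its cell by $\delta(v)+\sum\psi(x_b)$, summed over the bonds of its tile. Here $\delta(v)$ depends only on the combinatorics, vanishes if $v$ is inner, and lies between $c$ and $C$ otherwise. Thus $D=E(x)$, where the \emph{energy} of a flow is
$$E(y)=\sum_v\delta(v)+\sum_b\psi(y_b).$$

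Suppose next that the apex is an edge, with end faces $U$ and $W$. Place it on the vertical axis, so that $U$ and $W$ lie on hemispheres centered at $0$. Repeated reflection in these two hemispheres produces a convex right-angled polyhedron with $\infty$ in its closure. It is invariant under a dilation, and $\PP$ together with its mirror image in $W$ is a fundamental domain. The cells of the inner vertices of these two copies form another fundamental domain. So there are two flows $x^1,x^2$ on $\Sigma$ with $2D=E(x^1)+E(x^2)$, where now $\delta(v)=w(v)$ for non-inner $v$.

If a face $A$ has only inner vertices, the angles at $z_A$ add up to $2\pi$. Choosing the flow of smaller energy in the case of an edge gives the following.

\begin{lemma}\label{flow}
There is an admissible flow $x$ with $E(x)\le D$ whose divergence is $K(A)$ at each corner $A$ that belongs only to inner tiles.
\end{lemma}

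For the reverse inequality, the conditions near the apex are needed as well. Any flow prescribes angles at the corners by the rules above. Let $\Theta(A)$ be their sum at a non-apex face $A$. If the apex is a vertex and the apex faces have only ideal vertices, then for the flow $x$:
\begin{enumerate}
\item[(a)] $\Theta(A)=2\pi-2j\theta$, where $j$ is the number of apex faces adjacent to $A$.
\end{enumerate}
If the apex is an edge, let $\sigma(A)=\pi$ when $A$ is adjacent to one of the two vertical faces, and $\sigma(A)=2\pi$ otherwise. Then for $x^1,x^2$:
\begin{enumerate}
\item[(b)] $\Theta^1(A)+\Theta^2(A)=\sigma(A)$ if $A$ is adjacent to $U$ or $W$, and $\Theta^1(A)=\Theta^2(A)=\sigma(A)$ otherwise;
\item[(c)] the sum of $\Theta^1$ over the non-apex neighbors of $U$ has a value determined by their number, and likewise for $W$.
\end{enumerate}
Statement (c) follows from the angle sum of the polygon formed by $0$ and the centers of those neighbors, which has a right angle at $0$. Call a flow, or a pair of flows, \emph{balanced} if it satisfies (a), or (b) and (c) with the same values.

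\begin{lemma}\label{compare}
If $y$ is admissible and balanced, then $D\le E(y)$. If the apex is an edge and $y^1,y^2$ is an admissible balanced pair, then $2D\le E(y^1)+E(y^2)$.
\end{lemma}

\begin{proof}
The energy is convex. By \eqref{ideal} and \eqref{schlafli}, its differential at $x$ is $-\frac12\sum_A\log r_A\,d\Theta(A)$, which vanishes on variations preserving (a). For an edge, $r_A^2=r_A^1$ on the neighbors of $W$, and the ratio of the two radii is constant on the neighbors of $U$. So the sum of the two differentials vanishes on variations preserving (b) and (c).
\end{proof}

Finally, each bond $b$ has a perpendicular \emph{dual segment} $b^*$. For a bond along a side, $b^*$ joins the midpoint of that side to the center of the tile. For a bond from a corner to a center, $b^*$ joins the midpoints of the two sides at that corner. The ratio $\kappa=|b^*|/|b|$ equals $1/2$ in a square, $\sqrt3/2$ in the triangle of a finite vertex, and $1/(2\sqrt3)$ when $\theta=\pi/3$. In each of the three cases, direct computation gives
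\begin{equation}\label{quad}
\psi(x)=\frac{x^2}{4\kappa}+O(|x|^3),\qquad \sum_{b\subset\tau}\kappa\,\langle\xi,\vec b\,\rangle^2=\area(\tau)\,|\xi|^2
\end{equation}
for every inner tile $\tau$ and every vector $\xi$. By strict convexity, the first formula implies
\begin{equation}\label{young}
\psi(x)\ge xs-\kappa s^2-C|s|^3\qquad\text{for all real }s.
\end{equation}

\section{Upper volume bounds for ideal and compact polyhedra}\label{S:upper}

Fix a flow $x$ as in Lemma~\ref{flow}. Let $Z$ be the union of all tiles that are not inner or have a cone point as a corner, and let $m\ge4$ be their number.

These tiles carry energy at least $cm$. Indeed, each non-inner tile carries at least $c$. If $k$ tiles meet at a cone point $A$, then $k\pi/3\le2\pi-K(A)$ and $|K(A)|\ge\pi/6$, so $|K(A)|\ge ck$. If all $k$ are inner, their energy is at least $cK(A)^2/k\ge ck$ by the Cauchy--Schwarz inequality. Consequently errors of size $C\log m$ will be harmless.

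The tiles of $Z$ have at most $4m$ corners, whose angles in $\Sigma$ total at most $8\pi m$. The area within distance $r$ of these corners is at most $4\pi mr^2$. Hence there is a point $p$ at distance at least $c\sqrt{N/m}-2$ from $Z$. Put
$$T=\tfrac12\log N-C_0\log m,$$
where $C_0$ is a large absolute constant. If $T\le0$, then $m\ge N^{c}$, and all of the upper bounds follow from $D\ge cm$. So assume that $T>0$.

A \emph{domain} is a connected open set $X\subset\Sigma\setminus Z$ containing $p$, bounded by finitely many segments and circular arcs, such that each component of $\Sigma\setminus X$ meets $Z$. These components are its \emph{holes}. There are at most $m$ of them, and one contains all non-inner tiles. A hole has \emph{charge} $q$ if the cone points in it have total curvature $q\pi/6$. The charges are integers with sum $24$. Each hole corresponds to one boundary curve of the metric completion of $X$. By the Gauss--Bonnet theorem, this curve has total turning $2\pi a$, where $a=1-q/12$. It is \emph{convex} if it turns only toward the hole. If all boundary curves are convex, then $0\le a\le m$ for each of them.

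A decreasing family of domains $X_t$, $0\le t\le T$, will be constructed from the component of $\Sigma\setminus Z$ containing $p$ by alternating two operations. After each one, only the component containing $p$ is kept.

\emph{Tightening.} Replace a non-convex boundary curve by a shortest curve freely homotopic to it in the completion, choosing the nearest one if there is a cylinder of them. Delete the region between the two curves. This region is a union of flat discs, or a flat annulus whose boundary curves have total turning at least $\pi/6$ in absolute value. It therefore lies within $CL$ of the old curve, where $L$ is the length of that curve. The new curve is convex unless it touches itself or another boundary curve, in which case the number of holes drops. For a self-contact, this is because the part cut off contains another hole: by Gauss--Bonnet, a flat disc cannot be bounded by a concave arc with a single corner. Repeat until all curves are convex.

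\emph{Growth.} Suppose that all curves are convex at time $t_i$, starting with $t_0=0$. For a curve of length $L$, put $M=L+m^{10}e^{t_i}$ and $\tilde a=\max(a,1/12)$. To obtain $X_t$, delete from each curve the collar of width
$$\frac{M\,(e^{t-t_i}-1)}{2\pi\tilde a}.$$
The parallel curve at distance $r$ has length
$$L+2\pi ar\le\lambda(r):=M+2\pi\tilde ar,$$
so the curve reached at time $t$ has length at most $Me^{t-t_i}$. Continue until the first time $t_{i+1}$ at which a collar touches itself or another collar, or until time $T$. At a contact, the number of holes drops as before.

There are at most $m$ periods of growth, so the boundary of $X_t$ has length at most $m^{13}e^t$. All operations together bring the boundary closer to $p$ by at most $m^Ce^T$. For large $C_0$ they never reach $p$, and the construction continues until time $T$.

Define
$$\varrho(q)=\frac{(1-a)^2}{a}=\frac{q^2}{12(12-q)}\quad(q<12),\qquad\varrho(12)=8,$$
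and let $R(t)$ be the sum of $\varrho(q)$ over the holes of $X_t$.

\begin{proposition}\label{rate}
$\displaystyle D\ge\pi\log N+\frac\pi2\int_0^TR(t)\,dt+cm-C\log m.$
\end{proposition}

\begin{proof}
Consider one collar, of width $\ell$, grown during $[t_i,t_{i+1}]$. Let $F$ be the total curvature on the side of it containing only inner tiles. Then $F=2\pi(1+a)$ if the hole contains the non-inner tiles, and $F=2\pi(1-a)$ otherwise. It will be shown that the tiles contained in the collar have energy at least
\begin{equation}\label{collar}
\frac{F^2}{4}\int_0^\ell\frac{dr}{\lambda(r)}-\frac{CF^2}{\sqrt M}=\frac{F^2}{8\pi\tilde a}\,(t_{i+1}-t_i)-\frac{CF^2}{\sqrt M}.
\end{equation}

This is trivial if $\ell\le4$. Otherwise put $g=F/(2\lambda)$ and $I=\int_2^{\ell-2}dr/\lambda$. Let $\phi$ be a continuous function on $\Sigma$ which depends only on $r$ for $2\le r\le\ell-2$, with $|\phi'|=|g|$, and is constant on either side. Take the constant to be $0$ on the side of the non-inner tiles and $FI/2$ on the other. Let $s_b$ be the decrease of $\phi$ along the bond $b$. Summation by parts gives
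$$\sum_b x_bs_b=F^2I/2 .$$
Only tiles inside the collar contribute, since tiles have diameter less than $2$.

The curve at distance $r$ has curvature at most $1/r$. Also $|g'|\le|g|/r$ and $|g|\le C/r$. So \eqref{quad} shows that on a tile $\tau$ within $2\le r\le\ell-2$,
$$\sum_{b\subset\tau}\big(\kappa s_b^2+C|s_b|^3\big)\le\int_\tau\Big(1+\frac Cr\Big)g^2 .$$
The tiles meeting $r=2$ or $r=\ell-2$ contribute at most $CF^2/M$ to the sum of the left sides. Since $\int_1^\infty dr/(r\lambda)\le C/\sqrt M$, that sum is at most $F^2I/4+CF^2/\sqrt M$. Now \eqref{young} gives \eqref{collar}.

The collars are disjoint from each other and from $Z$. There are at most $m^2$ of them, with $|F|\le Cm$ and $M\ge m^{10}$, so the errors in \eqref{collar} have bounded sum. Since $(1+a)^2=(1-a)^2+4a$, the coefficients $F^2/(8\pi\tilde a)$ at time $t$ add up to at least $\frac\pi2(4+R(t))$. Adding the energy of $Z$ completes the proof.
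\end{proof}

The values of $\varrho$ at $-1,1,2,3,4$ are $\frac1{156},\frac1{132},\frac1{30},\frac1{12},\frac16$. Moreover $\varrho(q)\ge q\varrho(j)/j$ for $q\ge j$ and $1\le j\le4$, and $\varrho(q)\ge|q|/156$ for $q<0$. Let $\nu(t)$ be the sum of $|q|$ over the holes of negative charge. The positive charges add up to $24+\nu$, so
\begin{equation}\label{rates}
\begin{aligned}
R&\ge\tfrac2{11}+\tfrac2{143}\nu&&\text{always},\\
R&\ge\tfrac25&&\text{if all charges are even},\\
R&\ge\tfrac23&&\text{if all charges are divisible by }3.
\end{aligned}
\end{equation}
If all tiles are triangles, all charges are even. If all tiles are squares, all charges are divisible by $3$. Since $cm-C\log m$ is bounded below, Proposition~\ref{rate} gives the upper bounds in Corollary~\ref{pure} and Theorem~\ref{pi3}.

\section{Upper volume bound with both finite and ideal vertices}\label{S:mixed}

Let $\theta=\pi/2$. In a flat disc in $\Sigma$, the directions of the sides of the tiles differ by multiples of $\pi/6$. Modulo $\pi/3$ they fall into two \emph{classes}, and so do the triangles; compare \cite{LM}. Modulo $\pi/2$ they divide the squares into three classes. Parallel transport around a curve enclosing charge $q$ exchanges the two classes of directions exactly when $q$ is odd. It fixes a class of squares only when $3$ divides $q$.

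A \emph{track} is a path through midpoints of sides, carrying a parallel unit vector called its \emph{heading}, which makes an angle $\pi/6$ with the normal of each side crossed. The track crosses a triangle in the direction of its heading, and crosses a square to the midpoint of the opposite side. One step, with its heading, determines the track in both directions. A track is identified with its reverse. Each triangle is crossed by three tracks, whose headings make up its class. Each square is crossed by four, forming two pairs with perpendicular headings. The direction of a track is always within $\pi/6$ of its heading. Tracks with headings of different classes can meet only at the center of a square, and they do so at right angles.

Let $B(z,100\rho)$, with $\rho\ge1$, be an embedded flat disc. A \emph{strand} is a maximal arc of a track in $B(z,20\rho)$ that meets $B(z,3\rho)$. It is the graph of a function of slope at most $1/\sqrt3$ over the line of its heading. It therefore passes through at most $C\rho$ tiles, and any two strands with perpendicular headings cross. A \emph{grid} consists of at least $c\rho$ strands with one heading, the rows, and at least $c\rho$ strands with a perpendicular heading, the columns. If there is a grid, then $N_\infty\ge c\rho^2$.

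\begin{lemma}\label{local}
In such a disc the following hold.
\begin{enumerate}
\item Either one class of triangles covers more than $9/10$ of $B(z,\rho)$, or there is a grid.
\item Either one class of squares covers more than $9/10$ of $B(z,\rho)$, or $N_F\ge c\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If no class of triangles covers more than $9/10$, then the squares cover at least $1/20$, or both classes of triangles do. Either way there are two perpendicular headings, each occurring in at least $c\rho^2$ tiles that meet $B(z,\rho)$. This gives a grid.

For (2), the Galois conjugation familiar from quasicrystals \cite{BEG} is used. Take the sides to be powers of $\zeta=e^{i\pi/6}$. There is a $1$--Lipschitz map $G$ of the disc to $\mathbb C$, affine on each tile, sending each side vector $\zeta^k$ to $\zeta^{5k}$. On a square, $G$ is holomorphic and its derivative is the cube root of unity $\zeta^{4k}$, which determines the class.

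Suppose (2) fails along a sequence with $N_F/\rho^2\to0$, and rescale so that $\rho=1$. Then $\bar\partial G\to0$ in $L^2$. After normalizing and passing to a subsequence, $G$ converges uniformly to a holomorphic map $G_0$. The operators $\partial$ and $\bar\partial$ give the same $L^2$ norm on compactly supported functions. Applying this to $G-G_0$ times a cutoff shows that $\partial G\to G_0'$ in $L^2(B(z,1))$. Thus $G_0'$ takes values in the cube roots of unity and is constant. One class of squares then covers almost all of $B(z,1)$, a contradiction.
\end{proof}

Call $t\in[0,T]$ \emph{regular} if it is at distance at least $1/m$ from all $t_i$ and from $T$. The other times have bounded total measure. At a regular time, each boundary curve of $X_t$ is at distance at least $m^8e^t/(4\pi)>5000e^t$ from both ends of its collar. If $q\ne12$, an essential loop in the collar staying beyond distance $r$ has length at least $\pi r/6$. So Lemma~\ref{local} applies at every point of the curve, with $\rho=e^t$. A class covering more than $9/10$ is locally constant along the curve, and the next statement follows.

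\begin{corollary}\label{charges}
Let $t$ be regular. If a hole of $X_t$ has odd charge, there is a grid with $\rho=e^t$ at some point of its boundary curve, and $N_\infty\ge ce^{2t}$. If a hole has charge not divisible by $3$, then $N_F\ge ce^{2t}$.
\end{corollary}

The next lemma shows that when a charge $2$ splits into exactly two charges $1$, squares are needed far away from them as well.

\begin{lemma}\label{pair}
Let $t^-,t,t^+$ be regular times with $t^-+1\le t\le t^+-1$ and $N_\infty<ce^{2t^+}$. Suppose that a hole $H$ of $X_{t^+}$ contains exactly two holes of nonzero charge at each of the times $t^-$ and $t$, all of charge $1$. Then
$$e^t\le m^C\big(e^{t^-}+N_\infty e^{-t^+}\big).$$
\end{lemma}

\begin{proof}
Let $Y$ be the closure of $H\cap X_{t^-}$. In this proof, tracks are stopped when they reach $\partial Y$. Every simple closed curve in $Y$ encloses, within $H$, curvature $0$, $\pi/6$ or $\pi/3$.

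An arc of a track has net turning at most $\pi/3$ in absolute value. A simple loop formed by such an arc would give $2\pi\le\pi/3+\pi+\pi/3$ by Gauss--Bonnet. Hence tracks are simple arcs ending on $\partial Y$.

Next, two tracks crossing with perpendicular headings do not meet again. Otherwise an arc of each, starting at the crossing, would together form a simple closed curve. At the crossing, both headings differ from the directions of the arcs by $\pi/6$ in the same sense. So the two arcs have net turning of the same sign, and since one is traversed backward, they contribute at most $\pi/3$ in total. If $\alpha<\pi$ is the exterior angle at the second meeting and $K$ is the enclosed curvature, then
$$2\pi\le\pi/2+\pi/3+\alpha+K.$$
This forces $K=\pi/3$ and $\alpha\ge5\pi/6$. But then the enclosed charge is even, so the headings are still of different classes at the second meeting. Thus $|\alpha|=\pi/2$, a contradiction.

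Put $\rho=e^{t^+}$. Since $N_\infty<c\rho^2$, there is no grid of this size along $\partial H$. Lemma~\ref{local} therefore gives a \emph{dominant} class of triangles, which is parallel along $\partial H$. Call a track \emph{good} if both of its ends lie on $\partial H$ with headings in the dominant class, and \emph{bad} otherwise.

Two good tracks cannot cross with perpendicular headings. If they did, they would cut $H$ into four sectors. Transport around a sector, out along one track, along $\partial H$, and back along the other, would exchange the two classes. Each sector would then have odd charge, whereas only two holes have odd charge.

By Corollary~\ref{charges} there is a grid of size $e^t$ in $Y$. Its rows lie on distinct tracks, since each of these tracks meets the track of a given column only once. The same holds for its columns. By the previous paragraph, all rows are bad or all columns are bad. This gives at least $ce^t$ bad tracks through the grid.

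These tracks will now be counted by their ends. The boundary of $X_{t^-}$ meets at most $m^Ce^{t^-}$ tiles, so at most $m^Ce^{t^-}$ tracks end there. Cover $\partial H$ by $m^C$ discs $B(z,\rho)$ centered on it. In each disc, a strand of the non-dominant class crosses at least $c\rho$ strands with the perpendicular, dominant heading. It therefore passes through at least $c\rho$ squares, and there are at most $CN_\infty/\rho$ such strands. The tracks being counted come from outside $B(z,20\rho)$, so each strand accounts for at most two of them, one entering at each of its ends. Adding the two counts proves the lemma.
\end{proof}

\begin{proposition}\label{mixed}
$D\ge\Delta(N_\infty,N_F)+cm-C\log m$.
\end{proposition}

\begin{proof}
Put $u=\frac12\log(1+\min(N_\infty,N_F))$ and $h=C_1\log m$, where $C_1$ is a large absolute constant. The lower bounds for $R$ used below are bounded, and $R\ge0$. So sets of times of measure $O(h)$ may be ignored, including $[T,\frac12\log N]$.

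Suppose that $N_F\le N_\infty$. By Corollary~\ref{charges} and \eqref{rates}, $R\ge2/3$ at regular times beyond $u+h$, and $R\ge2/11$ at all times. Hence
$$\int_0^TR\,dt\ge\tfrac13\log N-\tfrac{16}{33}u-Ch,$$
and Proposition~\ref{rate} gives the result.

Suppose that $N_F>N_\infty$. At regular times beyond $u+h$, all charges are even and $R\ge2/5$. Put
$$t_*=\max\big(0,\,2u-\tfrac12\log N\big)\le u,\qquad\bar\nu=\min(\nu,12).$$
Holes only merge, so $\nu$ is non-increasing. For $t\in[t_*,u]$ let $t^-=t-h$ and $t^+=2u-t+h$. Outside a set of measure $O(h)$, the three times are regular and $\bar\nu(t^-)=\bar\nu(t)$. For such $t$ the claim is that
\begin{equation}\label{paired}
R(t)+R(t^+)\ge\tfrac45-\tfrac3{715}\bar\nu(t).
\end{equation}

If $\nu(t)\ge12$, this follows from \eqref{rates}. Otherwise $\nu(t^-)=\nu(t)$. Consider a hole $H$ of charge $q$ at time $t^+$, and the contribution of $H$ and the holes inside it to the left side of \eqref{paired}. If $q\le0$ or $q\ge4$, this is at least $\varrho(q)\ge q/30$.

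Let $q=2$. If $H$ contains a negative hole at time $t$, the contribution is at least
$$\tfrac1{30}+\tfrac3{132}+\tfrac1{156}=\tfrac2{30}-\tfrac3{715}.$$
There are at most $\nu(t)$ such $H$. If $H$ contains no negative hole at time $t$, it contains none at time $t^-$, because $\nu(t^-)=\nu(t)$. Two charges $1$ at time $t$ would then give $e^t\le2m^Ce^{t-h}$ by Lemma~\ref{pair}, which is false for large $C_1$. So there is a single charge $2$, and the contribution is $2/30$. Summing over $H$ proves \eqref{paired}.

Let $k=\bar\nu(\min(t_*,T))$. Use \eqref{rates} on $[0,t_*]$, use \eqref{paired} on $[t_*,u]$ and its image under $t\mapsto t^+$, and use $R\ge2/5$ at the remaining times. This gives
$$\int_0^TR\,dt\ge\tfrac15\log N-\Big[\big(\tfrac{12}{55}-\tfrac{2k}{143}\big)t_*+\tfrac{3k}{715}(u-t_*)\Big]-Ch.$$
The bracket is affine in $k$. It equals $\frac{12}{55}t_*$ at $k=0$ and $\frac{36}{715}u$ at $k=12$, so it is at most the larger of these. Proposition~\ref{rate} again gives the result.
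\end{proof}

This proves the upper bound in Theorem~\ref{main}.

\section{Polyhedra realizing the upper bounds}\label{S:seq}

It remains to construct polyhedra with $D\le\Delta+C$. Let $r_0$ be a large absolute constant, and let $N$ be large in terms of $r_0$. An $l\times s$ parallelogram of $2ls$ triangles and an $l\times s$ rectangle of $ls$ squares have the same side lengths. Replacing one by the other in a tiling will be called \emph{shearing}. Begin with one of three tiled spheres.

\smallskip
\emph{Type I, for $N_F\le9N_\infty$.} Take the boundary of the Minkowski sum of a cube of side $l$ and the dual regular octahedron of side $s$. It is tiled by $6l^2+12ls$ squares and $8s^2$ triangles. Its cone points form eight clusters with charges $(1,1,1)$.

\emph{Type II, for $N^{13/23}\le N_\infty<N_F/9$.} Take the regular icosahedron whose faces are cut from the triangular lattice with edge vector $l+se^{i\pi/3}$, where $s\le l$. Choose six disjoint edges. Each is the long diagonal of an $l\times s$ parallelogram; shear these parallelograms. The result has $6ls$ squares and $20l^2+8ls+20s^2$ triangles. Its cone points form twelve clusters with charges $(1,1)$.

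\emph{Type III, for $N_\infty<N^{13/23}$.} Take the regular icosahedron of side $l$. At each vertex, shear an $s\times s$ rhombus having an acute corner there. The result has $12s^2$ squares and $20l^2-24s^2$ triangles. Its cone points form twelve clusters with charges $(1,1,1,-1)$.
\smallskip

When $s=0$, each cluster is a single cone point. For Theorem~\ref{pi3}, use type III with $s=0$, aiming at $N$ triangles.

The \emph{background} tiles are the squares in type I and the triangles otherwise. Solve for real $l$ and $s$ so that there are $2r_0$ fewer background tiles than desired and the desired number of the others. Round $s$ down, replacing it by $0$ if it is less than $r_0$; this does not occur in type II. Then take the largest integer $l$ for which neither count is exceeded. Both counts fall short by $O(\sqrt N)$, and $l$ is comparable to $\sqrt N$. In the three types, $1+s$ is comparable to
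\begin{equation}\label{sizes}
\sqrt{1+N_F},\qquad N_\infty/\sqrt N,\qquad\sqrt{1+N_\infty}.
\end{equation}

The counts are corrected in the background as follows. Missing tiles of the other kind are created by shearing $j\times1$ strips, with $j\ge1$. Missing background tiles are created by cutting along a straight edge path of length $j+1$, with $j\ge r_0$, and sewing in a $j\times1$ strip. Two opposite corners of the strip, the acute ones for a parallelogram, go to the ends of the cut. A bounded number of well separated operations with $j\le c\sqrt N$ suffices. Each creates, at each end of its strip, a \emph{dipole}: two adjacent cone points of opposite curvature. That curvature is $\pi/6$ in absolute value for a shear and at most $\pi/2$ for a cut.

Call the result $\Sigma$. The corrections are placed at distance at least $c\sqrt N$ from the clusters, and they leave a regularly tiled disc of radius $c\sqrt N$. Shearing and sewing distort distances by bounded factors, so $\Sigma$ is $C$--bi-Lipschitz to a round sphere of radius $\sqrt N$.

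\begin{lemma}
The tiling $\Sigma$ is dual to a $\pi/2$--equiangular polyhedron. If it has only triangles, it is also dual to a $\pi/3$--equiangular polyhedron.
\end{lemma}

\begin{proof}
A simple closed edge path of length $L\le4$ bounds a disc of bounded diameter. The positive curvature $K^+$ in this disc is at most $\pi/2$. Alexandrov's isoperimetric inequality for discs, $L^2\ge2(2\pi-K^+)\area$ \cite[\S2]{BZ}, bounds its area by $16/(3\pi)<1.7$. Every corner of $\Sigma$ has angle at least $3\pi/2$, so the tiles around it have area greater than $1.9$. The disc therefore has no interior corner, and it is a single tile or a pair of triangles.

It follows that there are no loops, double edges, or prismatic circuits of length $3$ or $4$. Also, opposite corners of a square are joined by no path of length at most $2$ other than its sides, since otherwise a corner would have angle at most $7\pi/6$. Thus two tiles meet in at most a corner or a side, and $\Sigma$ is polyhedral by Steinitz's theorem. The hypotheses of Theorem~\ref{andreev} hold for its dual.
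\end{proof}

Let $R_0$ be the sum of $\varrho$ over the cone points in the clusters, and let $R_1$ be the sum of $\varrho$ over the total charges of the clusters.

\begin{proposition}\label{construct}
These polyhedra satisfy
$$D\le\pi\log N+\frac\pi2\Big(R_0\log(1+s)+R_1\log\frac{\sqrt N}{1+s}\Big)+C.$$
\end{proposition}

\begin{proof}
Choose an apex at the middle $o$ of the regularly tiled disc. A flow to which Lemma~\ref{compare} applies will be obtained from a closed $1$--form.

Mark $o$ and the cone points of the clusters, and let $d$ be the distance to the marked points. There is a closed form $\omega$ on their complement with $|\omega|\le C/d$, with period $K(A)$ around each marked cone point $A$, and with period $-4\pi$ around $o$. To obtain it, pull back from the round sphere the conjugate differential of a sum of logarithmic potentials. Locally, $\omega$ is the differential of a Lipschitz function.

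Consider the following disjoint regions, each a round annulus or punctured disc in a Euclidean cone:
\begin{itemize}
\item $0<r<c\sqrt N$ about $o$;
\item $0<r<cs$ about each marked cone point;
\item $Cs<r<c\sqrt N$ about each cluster, where $r$ is measured from the fixed point of the holonomy.
\end{itemize}
Omit those which are empty or whose radii have ratio less than $4$. On a region with cone angle $2\pi a$, angular coordinate $\vartheta$ and period $F$,
$$\omega=\frac{F}{2\pi a}\,d\vartheta+d\chi,\qquad|d\chi|\le C/r.$$
The function $\chi$ has bounded oscillation on each ring $r'<r<2r'$. Subtract a constant from it and cut it off in the outermost such ring, and do the same in the innermost one if there is one. In this way $\omega$ may be assumed to equal $F\,d\vartheta/(2\pi a)$ on the rest of the region, with $|\omega|\le C/d$ still valid.

Put $y_b=\int_{b^*}\omega$, orienting $b^*$ counterclockwise about the initial point of $b$. Away from the apex this is a flow, with divergence $K(A)$ at each marked cone point and $0$ at the other corners. Near a marked cone point, $|F/(2\pi a)|\le1/3$. Dual segments have length at most $1/2$ and stay at distance at least $\sqrt3/4$ from all corners, so there $|y_b|\le2/(3\sqrt3)<\pi/6$. Beyond distance $cr_0$ from the marked points, $|y_b|\le C/r_0<\pi/6$.

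At each dipole $A,B$, with $K(A)>0$, add a flow of size $K(A)/4$ along each of four paths from $A$ to $B$ having no bond in common. Two of these pass through the tiles containing the side $AB$. The other two follow the remaining sides of those tiles on the outside. This changes each $y_b$ by at most $\pi/8$, even where the two dipoles of a short sheared strip overlap. The earlier values there were $O(N^{-1/2})$, so the flow remains admissible. Its divergence is now $K$ everywhere away from the apex.

Near $o$, use the infinite $\theta$--equiangular polyhedron bounded by equal hemispheres centered at the corners of the regular planar tiling. With the corresponding apex, the construction of Section~\ref{S:flow} gives it an admissible flow, or a pair of them, satisfying (a), or (b) and (c). Sending the apex to $\infty$ is an inversion, after which adjacent radii at distance $r$ from $o$ have ratio $1+O(1/r)$. So these flows are $O(1/r)$. Their flux through a circle about $o$ is determined by the balance conditions. It is therefore the same as for the flows determined by the polyhedron dual to $\Sigma$, namely $-4\pi$.

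On the ring $r_0<r<2r_0$, the difference between $y$ and each of these flows has zero divergence and zero flux. It is thus given by the increments of a function on the endpoints of the dual segments, and this function may be taken to be bounded independently of $r_0$. Cutting it off joins the flow of the infinite polyhedron, inside the ring, to $y$, outside the ring, with values $O(1/r_0)$ in between. The result is an admissible balanced flow or pair of flows.

The energy within bounded distance of the marked points and dipoles is bounded. Where $\omega=F\,d\vartheta/(2\pi a)$, equation \eqref{quad} shows that a tile $\tau$ at distance $r$ has energy $\frac14\int_\tau|\omega|^2+O(r^{-3})$. A region with radii $r_-<r_+$ therefore contributes
$$\frac{F^2}{8\pi a}\log\frac{1+r_+}{1+r_-}+O(1).$$
The coefficient is $2\pi$ about $o$, and $\frac\pi2\varrho(q)$ about a charge $q$. Every other tile has energy $O(d^{-2})$. Among those tiles, $O(s^2)$ have $d\ge cs$ and the rest have $d\ge c\sqrt N$, so their total energy is bounded. Lemma~\ref{compare} completes the proof.
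\end{proof}

For $s>0$, the pairs $(R_0,R_1)$ in the three types are
$$\Big(\frac2{11},\frac23\Big),\qquad\Big(\frac2{11},\frac25\Big),\qquad\Big(\frac{50}{143},\frac25\Big),$$
and for $s=0$ the value of $R_0$ plays no role. By \eqref{sizes}, the bound in Proposition~\ref{construct} becomes, up to a constant,
\begin{gather*}
\frac{7\pi}6\log N-\frac{4\pi}{33}\log(1+N_F),\qquad
\frac{11\pi}{10}\log N-\frac{3\pi}{55}\log\frac{N_\infty^2}{N},\\
\frac{11\pi}{10}\log N-\frac{9\pi}{715}\log(1+N_\infty),
\end{gather*}
respectively. Each is $\Delta+O(1)$ in the range where its type is used. For $\theta=\pi/3$ the bound is $\frac{11\pi}{10}\log N+C$. This completes the proofs of Theorem~\ref{main}, Corollary~\ref{pure} and Theorem~\ref{pi3}.

\end{document}
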